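\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\h}{\mathbf{H}}
\newcommand{\dist}[2]{\lVert #1\rVert_{#2}}

\begin{document}

\title{A short proof of the Falikman--Friedland--Loewy conjecture\\
and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedland and Krattenthaler,
conjectured by Falikman, Friedland and Loewy, which determines when the
variety of $n\times n$ complex symmetric matrices of rank at most $n-q$
has odd degree. We write the $2$-adic valuation of the degree as a sum
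of explicit nonnegative terms, and we read off the conjecture from two
of them. The only tool is Legendre's formula. There is no induction, and
there are no cases according to the parities of $n$ and $q$. We also
recover the wave-like behavior of the valuation and the parity criterion
for skew symmetric matrices.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:}
{\it Primary}: 11A07; {\it Secondary}: 11A63, 14M12, 15A03.

\noindent{\bf Keywords:} $2$-adic valuations, hyperfactorials,
degrees of determinantal varieties, binary digit sums.

\section{Introduction}

A real polynomial of odd degree has a real root, because conjugation
cannot pair off an odd number of roots. The same count applies to linear
sections of a complex projective variety defined over the reals. If the
variety has codimension $m$ and odd degree, then it has a real point in
every real linear space of dimension $m$. One would therefore like to
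know which of the classical varieties have odd degree.

Let $\delta_{k,n}$ denote the degree of the projective variety of
$n\times n$ complex symmetric matrices of rank at most $k$. For positive
integers $q$ and $n$ put
\begin{equation}\label{deftheta}
\theta_{q,n}:=\prod_{j=0}^{q-1}
\frac{\binom{n+j}{q-j}}{\binom{2j+1}{j}}.
\end{equation}
Harris and Tu \cite{HT} proved that $\delta_{n-q,n}=\theta_{q,n}$ for
$n>q$. Since $\theta_{q,q}=1$, and $\theta_{q,n}=0$ for $n<q$, the
product is always an integer. Falikman, Friedland and Loewy \cite{FFL}
showed that it is odd when $n\ge q$ and
\begin{equation}\label{cong}
n\equiv\pm q\pmod{2^{\lceil\log_2 2q\rceil}}.
\end{equation}
For such $n>q$ it follows that every space of $n\times n$ real symmetric
matrices of dimension $\binom{q+1}2+1$ has a nonzero member of rank at
most $n-q$. They conjectured that there are no other odd values.

Friedland and Krattenthaler \cite[Theorem~3.1]{FK} proved this
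conjecture. After disposing of the case where $n-q$ is odd, they express
the valuation of $\theta_{q,n}$ through the function $S(x)$ which counts
the ones in the binary expansions of $0,1,\dots,x-1$. They then locate
the zeros of that expression in eight subcases.

The shortest earlier route that we know replaces these subcases by
results on digit sums. For $n-q$ even, the nonnegativity of the
expression in \cite[Lemma~2.4]{FK} is an instance of Graham's inequality
$S(a+b)\ge S(a)+S(b)+\min(a,b)$ \cite{Gra}, so what is needed is the
case of equality. This was described by McIlroy \cite{McI}, and again by
Agnarsson \cite[\S2]{Agn}, who uses an induction with four parity cases.
Closest to the present note is Allaart's theorem
\cite[Theorem~3, $p=0$]{All}: for $n\ge q\ge1$,
\begin{equation}\label{allaart}
S(n+q)+S(n-q)-2S(n)\le q,
\end{equation}
with equality exactly when \eqref{cong} holds. Allaart proves the
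inequality by one induction on $q$, and the two directions of the
equality statement by a second. The link between \eqref{allaart} and
Graham's inequality is explained in \cite{AS}.

The purpose of this note is to replace these arguments by an identity.
Let $\nu_2$ be the $2$-adic valuation, let $\dist xM$ be the distance
from $x$ to the nearest multiple of $M$, and let $y_+:=\max(y,0)$. We
show that for $n\ge q$ with $n-q$ even,
\begin{equation}\label{intro}
\nu_2(\theta_{q,n})=\frac12\sum_{M=1,2,4,\dots}
\bigl(\dist qM-\dist nM\bigr)_+ .
\end{equation}
One more nonnegative term makes the formula valid for both parities. If
$Q$ is the modulus in \eqref{cong}, then the vanishing of the terms
$M=Q$ and $M=Q/2$ already forces \eqref{cong}.

Treating Legendre's formula one prime power at a time is a classical
method, which goes back to Chebyshev and Landau \cite{Lan}.
Hyperfactorials are used in \cite[\S6]{FK}, and the distances
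$\dist n{2^i}$ appear in Agnarsson's description of the equality cases.
We have not found \eqref{intro} in the literature. None of the above
results on parity or digit sums is used in our proof.

The note is arranged as follows. In \S2 we compute
$\nu_2(\theta_{q,n})$, and in \S3 we deduce the conjecture. These two
sections contain the whole proof. In \S4 we describe the valuation
between consecutive zeros and recover Allaart's theorem. In \S5 we treat
skew symmetric matrices.

\section{Preliminary results: a formula for $\nu_2(\theta_{q,n})$}

Throughout this section $n\ge q\ge1$. Let
$\h(x):=\prod_{i=0}^{x-1}i!$ be the hyperfactorial, with $\h(0)=1$. For
integers $x\ge q$ put
\[
R(x):=\frac{\h(x+q)\,\h(x-q)}{\h(x)^2},\qquad
D(x):=\prod_{j=0}^{q-1}(x-q+2j+1).
\]
Note that $D(x)$ is odd when $x-q$ is even. In particular $D(q)$ is odd.
We begin by squaring $\theta_{q,n}$, which fills the gaps between the
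factorials in its denominator.

\begin{prop}\label{square}
We have
\begin{equation}\label{eqsquare}
\theta_{q,n}^2=\frac{R(n)}{R(q)}\cdot\frac{D(n)}{D(q)}.
\end{equation}
\end{prop}

\begin{proof}
Write out the binomial coefficients in \eqref{deftheta}. The factors
$(q-j)!$ cancel against the factors $(j+1)!$, leaving
\begin{equation}\label{factorials}
\theta_{q,n}=\prod_{j=0}^{q-1}\frac{(n+j)!\,j!}{(n-q+2j)!\,(2j+1)!}.
\end{equation}
The product of the numerators is $\h(n+q)\h(q)/\h(n)$. Grouping the
factorials in $\h(n+q)/\h(n-q)$ and in $\h(2q)$ into consecutive pairs
gives
\[
\prod_{j=0}^{q-1}(n-q+2j)!^{\,2}=\frac{\h(n+q)}{\h(n-q)\,D(n)},
\qquad
\prod_{j=0}^{q-1}(2j+1)!^{\,2}=\h(2q)\,D(q).
\]
Substituting these into the square of \eqref{factorials} yields
\eqref{eqsquare}.
\end{proof}

For a positive integer $M$ define
\[
F_M(x):=\sum_{i=0}^{x-1}\left\lfloor\frac iM\right\rfloor,\qquad
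\Delta_M(x):=F_M(x+q)+F_M(x-q)-2F_M(x).
\]
Legendre's formula
$\nu_2(i!)=\sum_{M=2,4,8,\dots}\lfloor i/M\rfloor$
(see \cite[\S4.4]{GKP}) gives
\begin{equation}\label{legendre}
\nu_2(R(x))=\sum_{M=2,4,8,\dots}\Delta_M(x),
\end{equation}
where only finitely many terms are nonzero. The next lemma evaluates the
contribution of each $M$.

\begin{lemma}\label{key}
For every positive integer $M$,
\[
\Delta_M(n)-\Delta_M(q)=\bigl(\dist qM-\dist nM\bigr)_+ .
\]
\end{lemma}

\begin{proof}
For an integer $x=uM+r$ with $0\le r<M$, let $g(x):=r(M-r)$. The
function $g$ is even, has period $M$, and satisfies
\begin{equation}\label{g}
g(x)=M|x|-x^2\qquad\text{for }|x|\le M.
\end{equation}
For $x\ge0$ we have $F_M(x)=M\binom u2+ur$, that is,
\[
2M\,F_M(x)=x^2-Mx+g(x).
\]
Put $a=\dist nM$ and $b=\dist qM$. Then $n\equiv\pm a$ and
$q\equiv\pm b$ modulo $M$, so $g(n)=g(a)$ and
$g(n+q)+g(n-q)=g(a+b)+g(a-b)$. As $0\le a,b\le M/2$, formula \eqref{g}
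applies to all three values, and
\begin{align*}
2M\,\Delta_M(n)&=2q^2+g(a+b)+g(a-b)-2g(a)\\
&=2q^2-2b^2+M\bigl(b-a+|b-a|\bigr).
\end{align*}
Thus $\Delta_M(n)=(q^2-b^2)/M+(b-a)_+$. In the special case $n=q$ this
reads $\Delta_M(q)=(q^2-b^2)/M$, and the lemma follows by subtraction.
\end{proof}

\begin{prop}\label{formula}
For $n\ge q\ge1$,
\begin{equation}\label{main}
2\nu_2(\theta_{q,n})=\nu_2(D(n))+
\sum_{M=1,2,4,\dots}\bigl(\dist qM-\dist nM\bigr)_+ .
\end{equation}
\end{prop}

\begin{proof}
Take valuations in \eqref{eqsquare}, and apply \eqref{legendre} and
Lemma~\ref{key}. The odd factor $D(q)$ contributes nothing, and the
added term $M=1$ is zero.
\end{proof}

\section{Proof of the conjecture}

We can now prove both directions of \cite[Theorem~3.1]{FK}.

\begin{theo}\label{thm}
Let $q$ and $n$ be positive integers, and let
$Q=2^{\lceil\log_2 2q\rceil}$. Then $\theta_{q,n}$ is odd if and only if
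$n\ge q$ and $n\equiv\pm q\pmod Q$.
\end{theo}

\begin{proof}
If $n<q$, then $\binom nq=0$ and so $\theta_{q,n}=0$. Let $n\ge q$. All
terms on the right of \eqref{main} are nonnegative. Hence $\theta_{q,n}$
is odd if and only if $D(n)$ is odd and
\begin{equation}\label{crit}
\dist qM\le\dist nM\qquad\text{for }M=1,2,4,\dots.
\end{equation}
Since $Q/4<q\le Q/2$, we have $\dist qQ=q$ and $\dist q{Q/2}=Q/2-q$.

Suppose that $\theta_{q,n}$ is odd, and let $a=\dist nQ$, so that
$n\equiv\pm a\pmod Q$ and $0\le a\le Q/2$. Taking $M=Q$ in \eqref{crit}
gives $q\le a$. Taking $M=Q/2$ gives
\[
Q/2-q\le\dist n{Q/2}=\dist a{Q/2}\le Q/2-a.
\]
Therefore $a=q$, and $n\equiv\pm q\pmod Q$.

Conversely, suppose that $n\equiv\pm q\pmod Q$. Then $n-q$ is even, so
$D(n)$ is odd. Let $M$ be a power of $2$. If $M\le Q$, then
$\dist nM=\dist qM$. If $M>Q$, then
$\dist nM\ge\dist nQ=q\ge\dist qM$. Thus \eqref{crit} holds, and
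$\theta_{q,n}$ is odd.
\end{proof}

\section{Further consequences of the formula}

In \cite[\S4]{FK} it is shown that, for fixed $q$ and $n-q$ even, the
valuation of $\theta_{q,n}$ is symmetric between consecutive zeros and
lies between linear bounds. The statement there consists of four
theorems. Formula \eqref{intro}, which is \eqref{main} with $D(n)$ odd,
explains this behavior in a uniform way.

\begin{example}
Let $q=39$ and $n=63$. The nonzero terms in \eqref{intro} come from
$M=16,32,64$, and they equal $6,6,24$. So $\nu_2(\theta_{39,63})=18$, in
agreement with the list in \cite[Example~4.1]{FK}.
\end{example}

By Theorem~\ref{thm}, the zeros of the valuation are at
$q\le Q-q<Q+q\le 2Q-q<\cdots$. The midpoints of successive terms of this
sequence are the positive multiples of $Q/2$. Let $c$ be such a
multiple. Put $L=Q$ if $Q\mid c$, and $L=Q/2$ otherwise. Then $L\mid c$,
and the zeros adjacent to $c$ are $c\pm h$, where $h=\dist qL$.

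\begin{theo}\label{wave}
Let $t$ be an integer with $|t|\le h$ and $t\equiv h\pmod 2$. Then
\begin{equation}\label{eqwave}
\nu_2(\theta_{q,c+t})=\frac12\sum_{M\mid c}
\bigl(\dist qM-\dist tM\bigr)_+ ,
\end{equation}
where $M$ runs over the powers of $2$ dividing $c$. In particular
$\nu_2(\theta_{q,c+t})=\nu_2(\theta_{q,c-t})$. If $t_0\in\{0,1\}$ has
the parity of $h$, then
\[
\frac{h-|t|}2\le\nu_2(\theta_{q,c+t})
\le\nu_2(\theta_{q,c+t_0})-\frac{|t|-t_0}2 .
\]
\end{theo}

\begin{proof}
The number $n=c+t$ is at least $q$ and has the parity of $q$, so
\eqref{intro} applies. If $M\mid c$, then $\dist nM=\dist tM$. If
$M\nmid c$, then $L\mid M$ and $\dist cM\ge L$. In that case
$\dist nM\ge L-h\ge q$, and the term vanishes. This proves
\eqref{eqwave}. The term $M=L$ of the sum equals $h-|t|$. Every other
term lies between $0$ and its value at $t_0$, because
$\dist tM\ge\dist{t_0}M$. The two bounds follow.
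\end{proof}

\begin{rem}
Legendre's formula in its digit form gives
$\nu_2(\h(x))=\binom x2-S(x)$, and one has $S(2q)=2S(q)+q$. Evaluating
$\nu_2(R(n)/R(q))$ in this way and by Lemma~\ref{key}, we obtain
\[
S(n+q)+S(n-q)-2S(n)
=q-\sum_{M=1,2,4,\dots}\bigl(\dist qM-\dist nM\bigr)_+ .
\]
The proof of Theorem~\ref{thm} shows that the sum vanishes exactly when
\eqref{cong} holds. So Allaart's inequality \eqref{allaart}, together
with its cases of equality, also follows from the lemma.
\end{rem}

\section{The parity of the degree for skew symmetric matrices}

Let $1\le p<\lfloor n/2\rfloor$, and let $\varepsilon_{2p,n}$ be the
degree of the projective variety of $n\times n$ complex skew symmetric
matrices of rank at most $2p$. By \cite{HT},
$\varepsilon_{2p,n}=\theta_{q-1,n}/2^{q-1}$, where $q=n-2p$. For
completeness we derive the criterion of \cite[Theorem~5.3]{FK}, by the
same comparison of consecutive products that is used there.

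\begin{theo}
The degree $\varepsilon_{2p,n}$ is odd if and only if
$2^{\lceil\log_2(n-2p)\rceil}$ divides $p$ or $n-p$.
\end{theo}

\begin{proof}
Dividing \eqref{factorials} by the same formula for $q-1$ gives
\[
\frac{\theta_{q,n}}{\theta_{q-1,n}}
=\frac{(q-1)!}{(2q-1)!}\,D(n)=\frac{D(n)}{2^{q-1}D(q)}.
\]
Hence $\theta_{q,n}\,D(q)=\varepsilon_{2p,n}\,D(n)$. Since $n-q$ is
even, both $D(n)$ and $D(q)$ are odd. By Theorem~\ref{thm},
$\varepsilon_{2p,n}$ is therefore odd exactly when $Q$ divides $n-q=2p$
or $n+q=2(n-p)$. As $Q/2=2^{\lceil\log_2 q\rceil}$, this is the
assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agn}
G. Agnarsson, On the number of hypercubic bipartitions of an integer,
arXiv:1106.4997.

\bibitem{All}
P. C. Allaart, An inequality for sums of binary digits, with application
to Takagi functions, {\it J. Math. Anal. Appl.} 381 (2011), 689--694;
arXiv:1009.1308.

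\bibitem{AS}
J.-P. Allouche and M. Stipulanti, Summing the sum of digits,
{\it Commun. Math.} 33 (2025), no.~2; arXiv:2311.16806.

\bibitem{FFL}
D. Falikman, S. Friedland and R. Loewy, On spaces of matrices containing
a nonzero matrix of bounded rank, {\it Pacific J. Math.} 207 (2002),
157--176.

\bibitem{FK}
S. Friedland and C. Krattenthaler, $2$-adic valuations of certain ratios
of products of factorials and applications, {\it Linear Algebra Appl.}
426 (2007), 159--189. Our references are to the version of August 2005,
arXiv:math/0508498.

\bibitem{Gra}
R. L. Graham, On primitive graphs and optimal vertex assignments,
{\it Ann. New York Acad. Sci.} 175 (1970), 170--186.

\bibitem{GKP}
R. L. Graham, D. E. Knuth and O. Patashnik, {\it Concrete Mathematics},
2nd ed., Addison-Wesley, 1994.

\bibitem{HT}
J. Harris and L. W. Tu, On symmetric and skew-symmetric determinantal
varieties, {\it Topology} 23 (1984), 71--84.

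\bibitem{Lan}
E. Landau, Sur les conditions de divisibilit\'e d'un produit de
factorielles par un autre, {\it Nouv. Ann. Math.} (3) 19 (1900),
344--362.

\bibitem{McI}
M. D. McIlroy, The number of 1's in binary integers: bounds and extremal
properties, {\it SIAM J. Comput.} 3 (1974), 255--261.

\end{thebibliography}

\end{document}
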